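\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\tP}{\widetilde{\mathbb P}}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\title{Sharp moment asymptotics for the parabolic Anderson model\\ on hyperbolic and other symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

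\begin{document}
\maketitle

\begin{abstract}
Let $u$ solve $\partial_tu=\Delta u+\xi u$, $u(0,\cdot)=1$, on hyperbolic space, where $\xi$ is a stationary Gaussian field with $C^2$ covariance. Geng and Xu determined $\E u(t,o)^p$ for $p\ge1$ up to a factor $\exp(o(t^{3/2}))$. Under the same hypotheses we determine it up to a factor $1+o(1)$, for every $p>0$. The result holds on every simply connected symmetric space of nonpositive curvature, including $\R^d$. For isotropic $C^8$ covariances in constant curvature we compute every term, including the multiplicative constant. Curvature first appears in the third term of $\log\E u(t,o)^p$, where it contributes $\frac5{24}\,\mathrm{Scal}\cdot pt$.
\end{abstract}

\section{Introduction and results}

Let $M$ be a simply connected Riemannian symmetric space of nonpositive curvature and dimension $d$, with base point $o$. The main examples are $\HH^d$ and $\R^d$. Let $\xi$ be a centred stationary Gaussian field on $M$ with covariance $\cC$ and variance $\sigma^2$. The parabolic Anderson model $\partial_tu=(\Delta+\xi)u$, $u(0,\cdot)=1$, has the Feynman--Kac solution
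\[
u(t,x)=\mathbf E_x\exp\int_0^t\xi(W_s)\,ds ,
\]
where $W$ is the diffusion generated by $\Delta$. We write $\E$ for expectation over $\xi$. Throughout, $T=pt$.

\subsection*{Previous results}
Suppose that $M=\R^d$ or $\HH^d$ and that $\cC(x,y)=Q(\dist(x,y))$, where $Q$ is $C^2$, $Q'(0)=0$ and $q=-Q''(0)$. Then for $p\ge1$
\begin{equation}\label{old}
\log\E u(t,o)^p=\tfrac12\sigma^2T^2-d\sqrt{q/2}\;T^{3/2}+o(T^{3/2}).
\end{equation}
On $\R^d$ the first term is due to Carmona and Molchanov \cite{CM}. The second is due to G\"artner and K\"onig \cite{GK}, who also treat anisotropic and non-Gaussian fields. On $\HH^d$, \eqref{old} is the main theorem of Geng and Xu \cite{GX}. Curvature is invisible in \eqref{old}, although it changes the almost sure growth of $u$ \cite{GWX}.

I know of no more precise result for this model, on $\HH^d$ or on $\R^d$. Asymptotics up to a factor $1+o(1)$ are known in two related settings. G\"artner and Schnitzler \cite{GS} obtained them for a class of i.i.d.\ potentials on $\mathbb Z^d$, where the relevant peaks are single sites. They are also known for a fixed functional of the occupation measure of a Markov process on a compact space \cite{BDT,KL}.

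\subsection*{New results}
Let $s_x$ be the geodesic symmetry of $M$ at $x$. The maps $s_xs_y$ are the transvections; on $\R^d$ they are the translations. We assume:
\begin{itemize}
\item[(H1)] $\cC\in C^2(M\times M)$, and $\cC$ is invariant under transvections;
\item[(H2)] $\sigma^2-\cC(x,y)\ge c\min(\dist(x,y),1)^2$ for some $c>0$.
\end{itemize}
These hypotheses cover every nontrivial field in \cite{GX}. Indeed, (H1) is immediate there. If $Q''(0)=0$, the field is constant in space and $u=e^{t\xi}$. If $Q''(0)<0$, then (H2) holds for distances up to some $r_0>0$. For $r\ge r_0$ and $d\ge2$, take a triangle with sides $r,r,r_0$. The triangle inequality in $L^2(\PP)$ gives $\sigma^2-Q(r_0)\le4(\sigma^2-Q(r))$, so (H2) holds at all distances.

Let $q$ now denote the positive definite matrix $-\mathrm{Hess}_x\,\cC(x,o)|_{x=o}$, and put $\Omega=(q/2)^{1/2}$. For real $f\in H^1(M)$ define
\[
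\cE_T(f)=\frac{T^2}2\iint\cC(x,y)f(x)^2f(y)^2\,dx\,dy-T\int|\nabla f|^2dx,
\qquad \Lambda(T)=\sup_{\|f\|_2=1}\cE_T(f).
\]

\begin{theorem}\label{main}
Assume {\rm(H1)} and {\rm(H2)}. For every real $p>0$, as $t\to\infty$,
\[
\E u(t,o)^p=(1+o(1))\Big(\frac{2^p}{p}\Big)^{d/2}\det(2q)^{1/4}\;T^{3d/4}\,e^{\Lambda(T)} .
\]
Moreover $\Lambda(T)=\frac12\sigma^2T^2-(\tr\Omega+o(1))T^{3/2}$.
\end{theorem}

Taking logarithms recovers \eqref{old} and extends it to $0<p<1$. The theorem also gives a limit that depends on neither the covariance nor the curvature:
\[
\lim_{t\to\infty}\frac{\E u(t,o)^p}{\E u(pt,o)}=\Big(\frac{2^{p-1}}p\Big)^{d/2}.
\]

Next suppose also that $M$ has constant curvature $-\kappa\le0$ and that $\cC=Q(\dist)$, with $Q$ even and $C^8$ near $0$. In this case we identify the matrix $q$ with the scalar $-Q''(0)$. Put $\theta=\kappa/4$ and $S(r)=\theta^{-1}\sinh^2(\sqrt\theta\,r)$, with $S(r)=r^2$ if $\kappa=0$. Define $c_2,c_3,c_4$ by
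\begin{equation}\label{taylor}
Q(r)=\sigma^2-\tfrac q2\big(S+c_2S^2+c_3S^3+c_4S^4\big)+o(r^8),\qquad S=S(r).
\end{equation}
Set
\[
n=\tfrac d2,\qquad N=n+1,\qquad j=(n-1)\theta,\qquad \alpha=2Nc_2+n\theta,\qquad \beta=\tfrac14(c_2-\theta),
\]
and
\begin{align*}
K_1&=(\alpha^2-j^2+4N\beta^2)(\alpha+N\theta)+4N\beta\big[\alpha(\alpha+\theta)+2\beta(2\alpha+\theta)+2(N+3)\beta^2\big],\\
E_0&=n\big[2Nc_2+(4n-1)\theta\big],\\
E_1&=n\big[j^2-\alpha^2-4N\beta^2+2(2n+1)N\theta c_2+4N(N+1)c_3\big],\\
E_2&=n\big[K_1+(n\theta+Nc_2)\alpha^2+(2n+1)N\theta c_2(N\theta-6\alpha-4\beta)\\
&\qquad\quad+12N(N+1)c_3(N\theta-\alpha-\beta)+8N(N+1)(N+2)c_4\big].
\end{align*}

\begin{theorem}\label{explicit}
In this setting, for every $p>0$,
\begin{align*}
\log\E u(t,o)^p={}&\frac{\sigma^2}2T^2-d\sqrt{\frac q2}\,T^{3/2}-E_0T-E_1\sqrt{\frac2q}\,T^{1/2}+\frac{3d}4\log T\\
&-\frac{2E_2}q+\frac d4\log(2q)+\frac d2\log\frac{2^p}p+o(1).
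\end{align*}
In terms of the scalar curvature $\mathrm{Scal}=-\kappa d(d-1)$, the coefficient of $T$ is
\begin{equation}\label{scal}
-E_0=\frac{d(d+2)}{24}\,\frac{Q^{(4)}(0)}{q}+\frac5{24}\,\mathrm{Scal}.
\end{equation}
\end{theorem}

So the agreement between hyperbolic and Euclidean moments found in \cite{GX} ends after the second term. For equal values of $Q(0)$, $Q''(0)$ and $Q^{(4)}(0)$, the ratio of the $p$-th moment on $\HH^d$ to that on $\R^d$ is $\exp(-\frac5{24}d(d-1)pt+O(\sqrt t))$.

\subsection*{Method}
The moments are dominated by one high peak of $\xi$, whose position is free. We handle the position by a likelihood ratio identity of the kind used by Siegmund, Yakir and coauthors for maxima of random fields \cite{NSY,DY}. We tilt the field in the direction given by an approximate maximiser of $\cE_T$. Temple's inequality then shows that the principal eigenvalue equals the Rayleigh quotient of a random translate of this maximiser, up to $o(1/T)$. What remains is a $d$-dimensional Gaussian integral. The length scale $T^{-1/4}$ and the localisation to a large ball follow \cite{GK,GX}. The sample paths of $\xi$ need not be differentiable.

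\section{Preliminaries}

Fix $p>0$ and put $a=T^{-1/4}$. Constants $c,C>0$ do not depend on $T$, and $T$ is always large.

\paragraph{Geometry.}
We identify $M$ with $\R^d$ by normal coordinates at $o$, so $|x|=\dist(o,x)$. We write $B_r=B(o,r)$. Integrals over $M$ are with respect to Riemannian volume. The curvature is bounded and nonpositive, so standard comparison theorems give the following facts.
\begin{itemize}
\item The volume density lies between $1$ and $e^{C|x|}$, and $B_r$ can be covered by $Ce^{Cr}$ unit balls.
\item $0\le\Delta|x|\le C(1+1/|x|)$ for $x\neq o$.
\item The heat kernel at time $s\le1$ is at most $Cs^{-d/2}$.
\end{itemize}
The function $\sqrt{1+|x|^2}$ has bounded gradient and Laplacian. It\^o's formula and the exponential martingale inequality therefore give
\begin{equation}\label{exit}
\mathbf P_o(W\text{ leaves }B_r\text{ by time }t)\le Ce^{-cr^2/t}\qquad(t\ge1,\ r\ge Ct).
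\end{equation}

Let $G$ be the group of isometries that preserve $\cC$. It contains every $s_z$. Indeed, if $w$ is the midpoint of $x$ and $y$, then $s_z=(s_zs_w)s_w$, so $\cC(s_zx,s_zy)=\cC(s_wx,s_wy)=\cC(y,x)$. Thus any two points are exchanged by an element of $G$, and the stabiliser $G_o$ contains $x\mapsto-x$. Put $\tau_z=s_{z/2}s_o\in G$. The map $(z,x)\mapsto\tau_zx$ is smooth, with $\tau_zo=z$ and $\tau_ox=x$.

\paragraph{The field.}
Let $\cH$ be the reproducing kernel Hilbert space of $\cC$, with norm $\|\cdot\|$. Put $k_x=\cC(x,\cdot)$, so that $h(x)=\langle h,k_x\rangle$ for $h\in\cH$. For a finite signed measure $\nu$ put $k_\nu=\int k_x\,\nu(dx)$. Since $\cC$ is $C^2$, the map $x\mapsto k_x$ is $C^1$ into $\cH$. Let $J:\R^d\to\cH$ be its derivative at $o$. We have $\sigma^2-\cC(x,y)=\frac12\|k_x-k_y\|^2$. Hence $J^*J=q$, and invariance and (H2) give
\begin{equation}\label{bilip}
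c\min(\dist(x,y),1)\le\|k_x-k_y\|\le C\min(\dist(x,y),1).
\end{equation}
In particular $\xi$ has a continuous version, which we use.

We need Gaussian concentration \cite[Chapter 5]{BLM}. If $\eta$ is a continuous centred Gaussian process on a compact set, with variances at most $s^2$, then for $b>0$
\begin{equation}\label{conc}
\E e^{b\sup\eta}\le e^{b\,\E\sup\eta+b^2s^2/2},\qquad \PP(\sup\eta>\E\sup\eta+b)\le e^{-b^2/(2s^2)}.
\end{equation}
Suppose that $\eta$ is stationary on $M$, with variance $s^2$ and $\E\sup_{B_1}\eta\le C$. Covering $B_r$ by unit balls gives
\begin{equation}\label{supexp}
\E\exp\big(b\sup\nolimits_{B_r}\eta\big)\le\exp\big(\tfrac12s^2b^2+Cb+Cr\big)\qquad(r\ge1).
\end{equation}
Taking $\eta=\pm\xi$ and $b=\sqrt r$, Jensen's inequality gives $\E\sup_{B_r}|\xi|\le C\sqrt r$.

\section{Deterministic estimates}

\subsection{Harmonic approximation}
For a function $f$ on $M$ put $\hat f(y)=a^{d/2}f(ay)$. In the variable $y$ we use the metric of $M$ multiplied by $a^{-2}$. This metric converges to the Euclidean one in $C^\infty_{\rm loc}$, and its volume density is at most $e^{Ca|y|}$. So dominated convergence applies to integrands bounded by $Ce^{-c|y|}$.

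For $w\in\R^d$ let $U_w(y)=-\frac12y\cdot qy+w\cdot qy$. The Euclidean oscillator $\Delta+U_w$ has top eigenvalue $\mathsf e(w)=\frac12w\cdot qw-\tr\Omega$. Its spectral gap is $2\omega_0$, where $\omega_0$ is the least eigenvalue of $\Omega$. Its ground state is $\varphi_0(\cdot-w)$, where
\[
\varphi_0(y)=\det(\Omega/\pi)^{1/4}e^{-y\cdot\Omega y/2}.
\]

Consider a sequence of triples $(T,D,V)$, where $T\to\infty$, $D=B_r$ with $r/a\to\infty$, and $V\in C(\overline D)$. We call it a \emph{well centred at $w$} if $U(y)=a^2(V(ay)-V(o))$ converges to $U_w$ locally uniformly and
\begin{equation}\label{well}
-C(1+|y|^2)\le U(y)\le C-c\min(|y|,1/a)^2\qquad(ay\in D).
\end{equation}
Let $\lambda_1>\lambda_2$ be the two largest Dirichlet eigenvalues of $\Delta+V$ in $D$, and let $\varphi$ be the positive $L^2$-normalised ground state. The next lemma is a form of the usual harmonic approximation (cf.\ \cite{Si}).

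\begin{lemma}\label{harm}
For a well centred at $w$,
\[
a^2(\lambda_1-V(o))\to\mathsf e(w),\qquad \limsup a^2(\lambda_2-V(o))\le\mathsf e(w)-2\omega_0 .
\]
Moreover $\hat\varphi\to\varphi_0(\cdot-w)$ locally uniformly, and $\hat\varphi(y)\le Ce^{-|y|}$.
\end{lemma}

\begin{proof}
Work in the variable $y$, and put $\hat\lambda_i=a^2(\lambda_i-V(o))$. By \eqref{well}, $\hat\lambda_i\le C$. Compactly supported test functions give $\liminf\hat\lambda_1\ge\mathsf e(w)$.

Let $f$ be normalised eigenfunctions whose eigenvalues are bounded below along a subsequence. By \eqref{well},
\[
\int\big(|\nabla f|^2+\min(|y|,1/a)^2f^2\big)\le C .
\]
By Rellich's theorem a further subsequence converges in $L^2_{\rm loc}$, and no mass escapes to infinity. The limit lies in the form domain of $\Delta+U_w$. It is a normalised eigenfunction of that operator, with the limiting eigenvalue. Orthogonality is preserved in such limits. This proves both eigenvalue statements and the $L^2_{\rm loc}$ convergence of $\hat\varphi$. Interior elliptic estimates make the convergence locally uniform.

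Choose $L$ so that eventually $U-\hat\lambda_1\le-2$ for $|y|\ge L$. Since $\Delta|y|\ge0$, we have $\Delta e^{-|y|}\le e^{-|y|}$ there. The maximum principle on $L\le|y|\le r/a$ gives $\hat\varphi\le Ce^{-|y|}$.
\end{proof}

\subsection{Approximate maximisers}

\begin{definition}\label{adm}
Let $\phi=\phi_T\in H^2(M)$ be real, $G_o$-invariant, normalised in $L^2$, and supported in $B_{\sqrt a}$. Put
\[
\mu=\phi^2dx,\qquad m=k_\mu,\qquad I=\int|\nabla\phi|^2 .
\]
The family $(\phi_T)$ is \emph{admissible} if, as $T\to\infty$:
\begin{itemize}
\item[(a)] $\hat\phi\to\varphi_0$ pointwise, $|\hat\phi|\le Ce^{-|y|}$, and $a^2I\to\int|\nabla\varphi_0|^2=\frac12\tr\Omega$;
\item[(b)] $\delta:=\|(\Delta+Tm-\lambda^\circ)\phi\|_2=o(a)$ for some real $\lambda^\circ=\lambda^\circ_T$.
\end{itemize}
\end{definition}

\begin{lemma}\label{exist}
An admissible family exists.
\end{lemma}

\begin{proof}
By Rellich's theorem, $\cE_T$ has a maximiser $f\ge0$ among the normalised $G_o$-invariant functions in $H^1_0(B_{\sqrt a})$. Put $\nu=f^2dx$ and $V=Tk_\nu$. The ground state $\varphi$ of $\Delta+V$ in $B_{\sqrt a}$ is $G_o$-invariant. Convexity of $\|\cdot\|^2$ gives
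\[
0\ge\cE_T(\varphi)-\cE_T(f)\ge T\Big[\lambda_1-\int(Vf^2-|\nabla f|^2)\Big],
\]
so $f=\varphi$.

The function $k_\nu$ is even. By (H1), its coordinate Hessian is $-q+o(1)$ uniformly on $B_{\sqrt a}$. Hence $(T,B_{\sqrt a},V)$ is a well centred at $0$. Lemma \ref{harm} and the identity $a^2\int|\nabla f|^2=\int U\hat f^2-\hat\lambda_1$ show that $f$ satisfies (a).

By the exponential bound and Caccioppoli's inequality, the $H^1$ norm of $f$ on $\{|x|>\sqrt a/2\}$ is $O(e^{-c/\sqrt a})$. Take a radial cutoff $\chi\in C_c^\infty(B_{\sqrt a})$ that equals $1$ on $B_{\sqrt a/2}$ and satisfies $|\nabla\chi|^2+|\Delta\chi|\le C/a$. Let $\phi=\chi f/\|\chi f\|_2$. Then (a) persists. Both $\sup|V-Tm|$ and the $L^2$ norm of
$(\Delta+V-\lambda_1)(\chi f)=2\nabla\chi\cdot\nabla f+f\Delta\chi$
are $O(e^{-c/\sqrt a})$. This gives (b).
\end{proof}

From now on fix any admissible family. Put $\phi_z=\phi\circ\tau_z^{-1}$, $\mu_z=\phi_z^2dx$ and $m_z=k_{\mu_z}$. By $G_o$-invariance, each $\gamma\in G$ maps $\mu_z$ to $\mu_{\gamma z}$. In particular $\|m_z\|=\|m\|$.

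There is $\eps=\eps_T\to0$, with $\eps\ge a$, such that for $x,x'\in B_{2\sqrt a}$
\begin{equation}\label{lin}
\|k_x-k_{x'}-J(x-x')\|\le\eps|x-x'|,\qquad \|m_x-m_{x'}-J(x-x')\|\le\eps|x-x'| .
\end{equation}
The first bound holds because $k$ is $C^1$. For the second, write $m_z=\int k_{\tau_zx}\,\mu(dx)$. The $z$-derivative of $k_{\tau_zx}$ is jointly continuous and equals $J$ at $(o,o)$.

We have $\sigma^2-m(x)=\frac12\int\|k_x-k_{x'}\|^2\mu(dx')$. Also $\varphi_0^2$ is the centred Gaussian density with covariance $(2\Omega)^{-1}$. So (a) and \eqref{lin} give
\begin{equation}\label{mlim}
a^{-2}(m(ay)-m(o))\to U_0(y)\ \text{ locally uniformly},\qquad \|m\|^2=\sigma^2-(\tr\Omega+o(1))a^2 .
\end{equation}
From \eqref{bilip} and $\int|x|^2d\mu\le Ca^2$ we also get
\begin{equation}\label{mbd}
c\min(|x|,1)^2-Ca^2\le\sigma^2-m(x)\le C(|x|^2+a^2)\qquad(x\in M).
\end{equation}
Thus $V=Tm$ satisfies \eqref{well} on all of $M$. Finally,
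\begin{equation}\label{second}
\cE_T(\phi)=\tfrac12T^2\|m\|^2-TI=\tfrac12\sigma^2T^2-(\tr\Omega+o(1))T^{3/2}.
\end{equation}

\begin{lemma}\label{temple}
Consider a well centred at $w$ with $D\supset B_1$, and points $z$ with $z/a\to w$. Put $\Xi=V-Tm_z$. Then eventually
\[
0\le T\Big(\lambda_1-\int V\,d\mu_z+I\Big)\le\frac{2}{\omega_0a^2}\Big(\delta^2+\int(\Xi-\Xi(z))^2d\mu_z\Big).
\]
\end{lemma}

\begin{proof}
Let $H=\Delta+V$ with Dirichlet conditions in $D$. The Rayleigh quotient of $\phi_z$ is $\bar\lambda=\int V\,d\mu_z-I\le\lambda_1$. We have $a^{-1}\tau_z(ay)\to w+y$ and $|\tau_zx|\le|z|+|x|$. So (a), \eqref{well} and dominated convergence give $a^2(\bar\lambda-V(o))\to\mathsf e(w)$. By Lemma \ref{harm}, eventually $\bar\lambda-\lambda_2\ge\omega_0a^{-2}$.

The spectral theorem gives $\langle(H-\lambda_1)\phi_z,(H-\lambda_2)\phi_z\rangle_{L^2}\ge0$. This is Temple's inequality,
\[
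(\lambda_1-\bar\lambda)(\bar\lambda-\lambda_2)\le\|(H-\bar\lambda)\phi_z\|_2^2=\min_{b\in\R}\|(H-b)\phi_z\|_2^2 .
\]
Take $b=\lambda^\circ+\Xi(z)$, and use (b) and $Ta^2=a^{-2}$.
\end{proof}

\begin{proposition}\label{var}
For every admissible family, $\Lambda(T)=\cE_T(\phi)+o(1)$.
\end{proposition}

\begin{proof}
Clearly $\cE_T(\phi)\le\Lambda(T)\le\sigma^2T^2/2$. Choose a normalised $f\in C_c^\infty(M)$ with $\cE_T(f)\ge\Lambda(T)-1/T$, and put $\nu=f^2dx$. By \eqref{second}, $\iint\|k_x-k_y\|^2d\nu\,d\nu\le Ca^2$. After moving $f$ by an element of $G$, we may assume $\int\|k_x-k_o\|^2d\nu\le Ca^2$.

Put $z=\int_{B_{\sqrt a}}x\,d\nu$. By \eqref{bilip},
\[
\int_{B_{\sqrt a}}|x|\,d\nu\le Ca,\qquad \int_{M\setminus B_{\sqrt a}}\|k_x-k_o\|\,d\nu\le Ca^{3/2}.
\]
So \eqref{lin} gives $\|k_\nu-k_o-Jz\|=o(a)$. Since $\mu$ is even, it also gives $\|m-k_o\|=o(a)$. Hence $\|k_\nu-m_z\|=o(a)$.

The function $z'\mapsto\|k_\nu-m_{z'}\|$ is at least $c$ outside $B_1$, so it attains its minimum. Move $f$ again so that the minimum is at $o$. Then $h=k_\nu-m$ has norm $o(a)$ and is orthogonal to the range of the derivative of $z'\mapsto m_{z'}$ at $o$. That derivative is within $\eps$ of $J$. By \eqref{lin} and \eqref{bilip},
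\[
|h(x)-h(o)|\le2\eps\|h\|\,|x|\ \text{ on }B_{\sqrt a},\qquad |h(x)-h(o)|\le C\|h\|\min(|x|,1)\ \text{ on }M .
\]

Let $D$ be a ball about $o$ containing $B_1$ and the support of $f$, and let $V=Tk_\nu=Tm+Th$. The second bound shows that this is a well centred at $0$. Lemma \ref{temple} with $z=o$, together with the first bound, gives
\begin{align*}
\cE_T(f)&\le T\lambda_1-\tfrac12T^2\|k_\nu\|^2\\
&\le T^2\langle k_\nu,m\rangle-TI-\tfrac12T^2\|k_\nu\|^2+C\eps^2T^2\|h\|^2+o(1)\\
&=\cE_T(\phi)-\big(\tfrac12-C\eps^2\big)T^2\|h\|^2+o(1)\le\cE_T(\phi)+o(1).\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{main}}

The statement about $\Lambda$ follows from Lemma \ref{exist}, Proposition \ref{var} and \eqref{second}. It remains to prove the moment formula with $\cE_T(\phi)$ in place of $\Lambda(T)$.

\subsection*{Step 1: localisation}
Put $R=T^{4/3}$. Note that $\vol B_{4R}=e^{o(T^{3/2})}$. For a ball $D$, let $u_D$ be the solution in $D$ with initial value $1$ and zero boundary values. Put $v(x)=u_{B(x,R)}(t,x)$. By \eqref{exit},
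\[
0\le u(t,o)-v(o)\le C\sum_{i\ge0}\exp\Big(t\sup_{B_{R+i+1}}\xi-\frac{c(R+i)^2}t\Big).
\]
The functional $\|\cdot\|_{L^p}^{\min(p,1)}$ is subadditive, so \eqref{supexp} gives
\[
\E(u(t,o)-v(o))^p\le\exp\big(\tfrac12\sigma^2T^2-cT^{5/3}\big)=o(e^{\cE_T(\phi)}).
\]
By subadditivity again, it suffices to prove the formula for $\E v(o)^p$.

\subsection*{Step 2: change of measure}
Put
\[
\eta(z)=\int\xi\,d\mu_z,\qquad Z(D)=\int_De^{T\eta(z)}dz,\qquad Z_x=Z(B(x,R+2)).
\]
Define $d\tP=\exp(T\eta(o)-T^2\|m\|^2/2)\,d\PP$. By the Cameron--Martin theorem, under $\tP$ the field $\zeta=\xi-Tm$ has the original law of $\xi$.

Let $F(x)=F(x;\xi)\ge0$ satisfy $F(\gamma x;\xi\circ\gamma^{-1})=F(x;\xi)$ for all $\gamma\in G$. Using the symmetry that exchanges $o$ and $x$, we get
\begin{equation}\label{transport}
\begin{aligned}
\E F(o)&=\int_{B_{R+2}}\E\frac{F(o)e^{T\eta(x)}}{Z_o}\,dx
=\int_{B_{R+2}}\E\frac{F(x)e^{T\eta(o)}}{Z_x}\,dx\\
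&=e^{T^2\|m\|^2/2}\;\tE\int_{B_{R+2}}\frac{F(x)}{Z_x}\,dx .
\end{aligned}
\end{equation}
With $F=v^p$ this reads
\[
\E v(o)^p=T^{3d/4}e^{\cE_T(\phi)}\,\tE X,\qquad X:=T^{-3d/4}e^{TI}\int_{B_{R+2}}\frac{v(x)^p}{Z_x}\,dx .
\]
We must show that
\begin{equation}\label{goal}
\tE X\to(2^p/p)^{d/2}\det(2q)^{1/4}.
\end{equation}

We begin with a crude bound. Let $\bar\eta(x)$ be the average of $\eta$ over $B(x,a)$. Apply Jensen's inequality on the $a$-ball around a maximum point of $\xi$ in $\overline{B_R}$. This gives
\[
\frac{v(o)^{2p}}{Z_o}\le Ca^{-d}\exp\Big(T\sup_{B_R}(2\xi-\bar\eta)\Big).
\]
By \eqref{mbd}, $\E[\xi(o)\bar\eta(o)]\ge\sigma^2-Ca^2$. Since $\E\bar\eta(o)^2\le\sigma^2$, the stationary field $2\xi-\bar\eta$ has variance at most $\sigma^2+Ca^2$. Its supremum on $B_1$ is at most $3\sup_{B_2}|\xi|$. Now use Cauchy--Schwarz, then \eqref{transport} with $F(x)=v(x)^{2p}/Z_x$, and then \eqref{supexp} and \eqref{mlim}:
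\begin{equation}\label{crude}
\tE X^2\le e^{2TI}\vol(B_{R+2})\,e^{-T^2\|m\|^2/2}\;\E\frac{v(o)^{2p}}{Z_o}\le e^{C_0T^{3/2}} .
\end{equation}

\subsection*{Step 3: a good event}
Let $g$ be the mean-square gradient of $\zeta$ at $o$. Under $\tP$ it is centred Gaussian with covariance $q$. For a constant $A$, let $\cG$ be the event that $|g|\le Aa^{-3}$ and
\[
\sup_{x\in B_{4R}}\frac{|\zeta(x)-\zeta(o)|}{\min(|x|+a,1)}\le Aa^{-3},\qquad
\sup_{x\in B_{\sqrt a}}\frac{|\zeta(x)-\zeta(o)-g\cdot x|}{\eps(|x|+a)}\le Aa^{-3}.
\]
Both Gaussian processes here have bounded variances, by \eqref{bilip} and \eqref{lin}. The expected suprema are $O(a^{-1}+\sqrt R)$ and $O(a^{-2})$ respectively. Both are $o(a^{-3})$, because $\sqrt R=a^{-8/3}$. By \eqref{conc}, $\tP(\cG^c)\le Ce^{-cA^2T^{3/2}}$ for large $T$, with $c$ independent of $A$. Fix $A$ with $cA^2>C_0$. Then \eqref{crude} gives
\begin{equation}\label{bad}
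\tE[X;\cG^c]\to0 .
\end{equation}

\subsection*{Step 4: estimates on the good event}
Put $z_*=q^{-1}g/T$. On $\cG$ we have $|z_*|\le Ca$, and
\begin{align*}
a^2|\zeta(ay)-\zeta(o)|&\le A\big(1+\min(|y|,1/a)\big)&&(ay\in B_{4R}),\\
a^2(\zeta(ay)-\zeta(o))&=(z_*/a)\cdot qy+O(\eps(1+|y|))&&(ay\in B_{\sqrt a}).
\end{align*}
So $V=\xi=Tm+\zeta$ satisfies \eqref{well} on $B_{4R}$, with deterministic constants. In particular
\begin{equation}\label{peak}
\begin{aligned}
\xi(x)&\le\xi(o)+CT^{1/2}-cT\min(|x|,1)^2&&(x\in B_{4R}),\\
\eta(z)&\ge\xi(o)-CT^{1/2}&&(z\in B_{2a}\cup\{z_*\}).
\end{aligned}
\end{equation}

Let $D$ be $B_1$ or $B_{3R}$. Take any sequence $T\to\infty$ and any realisations in $\cG$. Along a subsequence $z_*/a$ converges to some $w$, and then $(T,D,\xi)$ is a well centred at $w$. Arguing by subsequences, we may therefore apply Lemmas \ref{harm} and \ref{temple} uniformly on $\cG$. All error terms in this step are uniform on $\cG$.

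Let $H=\Delta+\xi-\lambda_1$ with Dirichlet conditions in $D$. Since $\xi-\lambda_1\le Ca^{-2}$, the heat kernel bound gives $\|e^{a^2H}\|_{L^2\to L^\infty}\le Ca^{-d/2}$. The spectral gap is at least $\omega_0a^{-2}$. Therefore
\[
\sup_D\big|e^{-t\lambda_1}u_D(t,\cdot)-\|\varphi\|_1\varphi\big|\le Ca^{-d/2}(\vol D)^{1/2}e^{-\omega_0(t-a^2)/a^2}\le e^{-cT^{3/2}} .
\]
The integral over $D$ of the $p$-th power of this error is $o(a^d)$. By Lemma \ref{harm}, $\|\varphi\|_1\varphi(ay)$ is at most $Ce^{-|y|}$, and along the subsequences above it tends to $2^{d/2}e^{-(y-w)\cdot\Omega(y-w)/2}$. The $L^p$ integral of this limit does not depend on $w$. Hence
\begin{equation}\label{Lp}
\int_Du_D(t,x)^pdx=(\mathsf L+o(1))\,a^de^{T\lambda_1(D)},\qquad \mathsf L=2^{pd/2}\Big(\frac{2\pi}p\Big)^{d/2}(\det\Omega)^{-1/2}.
\end{equation}

Put $\Theta=T(\lambda_1(B_{3R})-\eta(z_*)+I)$ and $\Xi=\xi-Tm_{z_*}$. Lemma \ref{temple} gives
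\begin{equation}\label{Theta}
\lambda_1(B_1)\ge\eta(z_*)-I,\qquad 0\le\Theta\le o(1)+Ca^{-2}\int(\Xi-\Xi(z_*))^2d\mu_{z_*}.
\end{equation}

Next define
\[
Y=T^d\int_{B_{2\sqrt a}}e^{T(\eta(z)-\eta(z_*))}dz .
\]
If $2\sqrt a\le|z|\le3R$, the support of $\mu_z$ misses $B_{\sqrt a}$. So \eqref{peak} gives $T(\eta(z)-\eta(z_*))\le-cT^{7/4}$. Hence
\begin{equation}\label{ZY}
Y\le T^de^{-T\eta(z_*)}Z(D)\le Y+o(1)\qquad(D=B_1,\,B_{3R}).
\end{equation}

We now bound the integrand in $X$ in three ranges.
\begin{itemize}
\item If $|x|<1$, then $v(x)\ge u_{B_1}(t,x)$ and $Z_x\le Z(B_{3R})$.
\item If $|x|\le R+1$, then $v(x)\le u_{B_{3R}}(t,x)$ and $Z_x\ge Z(B_1)$.
\item If $R+1<|x|<R+2$, then $B(x,R)$ misses $B_1$, while $B(x,R+2)\cap B_{2a}$ contains a ball of radius $a$. So \eqref{peak} gives $v(x)^p/Z_x\le e^{-cT^2}$, and this range contributes $o(1)$ to $X$.
\end{itemize}
Combine these bounds with \eqref{Lp}--\eqref{ZY}, and note that $T^{-3d/4}a^dT^d=1$. On $\cG$ we obtain
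\begin{equation}\label{sandwich}
\frac{\mathsf L-o(1)}{Y+o(1)}\le X\le(\mathsf L+o(1))\frac{e^\Theta}Y+o(1).
\end{equation}

\subsection*{Step 5: the limits of $\Theta$ and $Y$}
Gaussian regression on $g$ gives $\zeta=Jq^{-1}g+\zeta^\perp=TJz_*+\zeta^\perp$, where $\zeta^\perp$ is centred Gaussian and independent of $g$. For a compactly supported signed measure $\nu$, the variance of $\int\zeta^\perp d\nu$ is the squared distance from $k_\nu$ to the range of $J$.

Condition on a value of $g$ with $|g|\le Aa^{-3}$. We do not condition on $\cG$. Then $z_*$ is deterministic, and \eqref{lin} gives
\[
\Xi=h+\zeta^\perp,\qquad h=T(m+Jz_*-m_{z_*}),\qquad\|h\|\le C\eps|g| .
\]

\emph{The variable $\Theta$.} By \eqref{Theta} and \eqref{bilip}, on $\cG$
\[
\Theta\le o(1)+C\eps^2|g|^2+C\mathcal S,\qquad \mathcal S=a^{-2}\int(\zeta^\perp-\zeta^\perp(z_*))^2d\mu_{z_*}.
\]
By \eqref{lin}, $\tE[\mathcal S\mid g]\le C\eps^2$. Given $g$, the variable $\mathcal S$ is the squared norm of a centred Gaussian vector in a Hilbert space. Let $\rho_i$ be the eigenvalues of its covariance. For fixed $b>0$ and large $T$,
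\[
\tE[e^{b\mathcal S}\mid g]=\prod_i(1-2b\rho_i)^{-1/2}\le(1-Cb\eps^2)^{-1/2}.
\]
The law of $g$ does not depend on $T$. It follows that $\Theta1_\cG\to0$ in probability, and that $\tE[e^{4\Theta};\cG]$ stays bounded.

\emph{The variable $Y$.} Substitute $z=z_*+y/T\in B_{2\sqrt a}$ and put $f_y=T(m_z-m_{z_*})$. By \eqref{lin}, $\|f_y-Jy\|\le\eps|y|$. Since $\|m_z\|=\|m_{z_*}\|$,
\[
T(\eta(z)-\eta(z_*))=-\tfrac12\|f_y\|^2+\langle h,f_y\rangle+\gamma_y,\qquad\gamma_y=T\int\zeta^\perp d(\mu_z-\mu_{z_*}).
\]
Given $g$, the variable $\gamma_y$ is centred Gaussian with variance at most $\eps^2|y|^2$.

Fix the values of $g$ and $y$. The exponential of the last expression tends to $e^{-y\cdot qy/2}$ in conditional $L^1$. Its conditional mean is at most $e^{-c|y|^2+|g||y|}$. The volume density tends to $1$ uniformly on $B_{2\sqrt a}$. By dominated convergence in $y$,
\[
Y\to(2\pi)^{d/2}(\det q)^{-1/2}
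\]
in conditional $L^1$ for each value of $g$, and hence in probability.

Jensen's inequality on $\{|y|\le1\}$ gives $Y\ge c\exp(-C\eps|g|+\bar\gamma)$, where $\bar\gamma$ is the average of $\gamma_y$ over that ball. Given $g$, it is centred Gaussian with variance at most $\eps^2$. So $\tE[Y^{-4};\cG]$ stays bounded.

\emph{Conclusion.} By \eqref{sandwich} and Cauchy--Schwarz, $X1_\cG$ is bounded in $L^2(\tP)$. It converges in probability to
\[
\mathsf L\,(2\pi)^{-d/2}(\det q)^{1/2}=(2^p/p)^{d/2}\det(2q)^{1/4}.
\]
Together with \eqref{bad}, this proves \eqref{goal} and Theorem \ref{main}.\qed

\section{Proof of Theorem \ref{explicit}}

By Theorem \ref{main} and Proposition \ref{var}, it suffices to evaluate $\cE_T$ up to $o(1)$ on one admissible family.

\subsection*{The trial function}
Put $\omega=\sqrt{qT/2}$ and $\hbar=1/\omega$, so $\hbar$ is a constant multiple of $a^2$. Use the radial variable $s=\omega S(|x|)$. Then
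\[
|\nabla s|^2=4\omega s(1+\theta\hbar s),\qquad\Delta s=4n\omega(1+2\theta\hbar s),
\]
and the radial volume element is proportional to $s^{n-1}(1+\theta\hbar s)^{n-1}ds$. Let two points $x,\tilde x$ have radial variables $s,\tilde s$ and make an angle $\vartheta$ at $o$. The law of cosines gives
\begin{equation}\label{cos}
\Sigma:=\omega S(\dist(x,\tilde x))=s+\tilde s+2\theta\hbar s\tilde s-2\sqrt{s\tilde s(1+\theta\hbar s)(1+\theta\hbar\tilde s)}\,\cos\vartheta .
\end{equation}
For a uniformly distributed direction, the odd moments of $\cos\vartheta$ vanish and its second moment is $1/(2n)$.

Let $\Gamma_n$ be the Gamma law with density $s^{n-1}e^{-s}/\Gamma(n)$. Its moments are $(n)_i=n(n+1)\cdots(n+i-1)$. Define
\begin{gather*}
\ell(s)=\alpha(s-n)+\beta\big((s-N)^2-N\big),\\
f(s)=s-\log(1-\hbar\ell(s))+(n-1)\log(1+\theta\hbar s).
\end{gather*}
Let $\phi$ be the normalisation of $e^{-f(s)/2}\chi(\hbar^{1/4}s)$, where $\chi$ is a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. On the support of $\phi$ we have $\hbar\ell=O(\hbar^{1/2})$ and $|x|=O(a^{3/4})$. The cutoff changes every integral and $L^2$ norm below by less than any power of $\hbar$, and we omit these errors.

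Since $\int\ell\,d\Gamma_n=0$, the law of $s$ under $\mu$ is then $(1-\hbar\ell)\Gamma_n$. Its moments are
\begin{equation}\label{mom}
M_i=(n)_i\big[1-\hbar\,i\,(\alpha+(i-1)\beta)\big].
\end{equation}
Also $f'=1+\hbar b$, where
\[
b=\frac{\ell'}{1-\hbar\ell}+\frac j{1+\theta\hbar s}.
\]

\subsection*{Admissibility}
Condition (a) of Definition \ref{adm} follows from these formulas, because $\omega S(a|y|)$ is at least $\sqrt{q/2}\,|y|^2$ and converges to it.

For (b), write $\equiv$ for equality on $\{s\le\hbar^{-1/4}\}$ up to a term independent of $x$ and an error $O(\hbar(1+s)^C)$. Put $b_0=\ell'+j=\alpha+j+2\beta(s-N)$. Then
\begin{align*}
\frac{\Delta\phi}\phi&=\omega s(1+\theta\hbar s)(f'^2-2f'')-2n\omega(1+2\theta\hbar s)f'\\
&\equiv\omega s+\theta s^2+2(s-n)b_0-4\beta s-4n\theta s\\
&\equiv\omega s+c_2s^2+(2Nc_2+2n\theta)s .
\end{align*}
On the other hand, \eqref{taylor}, \eqref{cos} and \eqref{mom} give
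\[
-Tm(x)\equiv\int(\omega\Sigma+c_2\Sigma^2)\,\mu(d\tilde x)\equiv\omega s+2n\theta s+c_2(s^2+2Ns).
\]
The two expressions agree. Hence $\delta=O(\hbar)=o(a)$, and the family is admissible.

\subsection*{The energy}
We have $I=\omega\int s(1+\theta\hbar s)f'^2d\mu$. Integration by parts gives $\int|\nabla s|^2f'\,d\mu=\int\Delta s\,d\mu$. Writing $f'^2=\hbar^2b^2+2f'-1$, we obtain
\[
I=d\omega-\omega M_1+\theta(4nM_1-M_2)+\hbar\mathcal K,\qquad\mathcal K=\int s(1+\theta\hbar s)b^2d\mu .
\]
By \eqref{taylor}, $\cE_T(\phi)=\frac12\sigma^2T^2-T\mathcal F$, where
\[
\mathcal F=I+\frac12\iint\big(\omega\Sigma+c_2\Sigma^2+\hbar c_3\Sigma^3+\hbar^2c_4\Sigma^4\big)d\mu\,d\mu+o(\hbar^2).
\]
Expand the first three powers of $\Sigma$ using \eqref{cos}. For the fourth only the limit $\hbar=0$ matters. In that limit $\Sigma$ is the squared distance between two independent Gaussian vectors, and it has the law of $2s$ under $\Gamma_n$. The result is
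\[
\mathcal F=d\omega+\Phi_0+\hbar(\mathcal K+\Phi_1)+\hbar^2\Phi_2+o(\hbar^2),
\]
where
\begin{align*}
\Phi_0&=\theta(4nM_1-M_2+M_1^2)+c_2\big(M_2+\tfrac NnM_1^2\big),\\
\Phi_1&=\theta c_2\big(4+\tfrac2n\big)M_1M_2+c_3\big(M_3+(3+\tfrac6n)M_1M_2\big),\\
\Phi_2&=\theta^2c_2\big(2+\tfrac1n\big)M_2^2+\theta c_3\big((6+\tfrac6n)M_1M_3+(6+\tfrac{12}n)M_2^2\big)+8(n)_4c_4 .
\end{align*}
Substituting \eqref{mom} gives
\begin{align*}
\Phi_0&=E_0-\hbar n\big[2\alpha(\alpha+j)+8N\beta^2\big]+\hbar^2n(n\theta+Nc_2)\alpha^2,\\
\Phi_1&=2(2n+1)nN\theta c_2\big[1-\hbar(3\alpha+2\beta)\big]+4(n)_3c_3\big[1-3\hbar(\alpha+\beta)\big]+O(\hbar^2),\\
\Phi_2&=(2n+1)nN^2\theta^2c_2+12N(n)_3\theta c_3+8(n)_4c_4+O(\hbar).
\end{align*}

It remains to expand $\mathcal K$. Since $s\,\Gamma_n(ds)=n\,\Gamma_N(ds)$,
\[
\mathcal K=n\int(\ell'+j)^2d\Gamma_N+\hbar n\int(\ell'^2-j^2)(\theta s+\ell)\,d\Gamma_N+O(\hbar^2).
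\]
Put $P_1=s-N$ and $P_2=P_1^2-N$. Under $\Gamma_N$ both are centred, and $P_1^2$, $P_1P_2$, $P_2^2$ have means $N$, $2N$, $2N(N+3)$. We have $\ell'=\alpha+2\beta P_1$, and
\begin{align*}
\ell'^2-j^2&=(\alpha^2-j^2+4N\beta^2)+4\alpha\beta P_1+4\beta^2P_2,\\
\theta s+\ell&=(\alpha+N\theta)+(\alpha+\theta)P_1+\beta P_2 .
\end{align*}
Hence
\[
\mathcal K=n\big[(\alpha+j)^2+4N\beta^2\big]+\hbar nK_1+O(\hbar^2).
\]

Adding the terms gives $\mathcal F=d\omega+E_0+E_1\hbar+E_2\hbar^2+o(\hbar^2)$. Since $T\hbar^2=2/q$, Proposition \ref{var} yields
\[
\Lambda(T)=\frac{\sigma^2}2T^2-d\sqrt{\frac q2}\,T^{3/2}-E_0T-E_1\sqrt{\frac2q}\,T^{1/2}-\frac{2E_2}q+o(1).
\]
Theorem \ref{main} now gives the stated expansion.

Finally, $S(r)=r^2+\theta r^4/3+O(r^6)$, so $c_2=-Q^{(4)}(0)/(12q)-\theta/3$. Substituting this into $E_0$ gives \eqref{scal}.\qed

\end{document}
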